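\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lema}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{ass}{Assumption}
\newtheorem{obs}{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dBL}{d_{\rm BL}}

\title{\bf A Short Proof of the Hydrodynamic Limit for\\ Spatially Structured Interacting Neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Duarte, Ost and Rodr\'iguez on the
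hydrodynamic limit of $\ep^{-2}$ spiking neurons placed in $[0,1)^2$ and subject to
chemical synapses, electrical synapses and leak currents. The limit is constructed
from its explicit formula. It is then compared with the empirical distribution
through test functions which are constant along its characteristics. The same
comparison gives the uniqueness of the limit and the convergence to it. The proof
needs no auxiliary process, no coupling and no tightness criterion, and it allows
unbounded firing rates. For Lipschitz initial densities it also gives the optimal
error, of order $\ep$, for each test function.
\end{abstract}

\section{Introduction}

In this paper we revisit the hydrodynamic limit of the neuronal network introduced
by Duarte, Ost and Rodr\'iguez \cite{DOR}. Their main result, Theorem 2 of
\cite{DOR}, states that the joint empirical distribution of potentials and positions
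converges to the unique weak solution of a nonlinear hyperbolic PDE, and it gives
this solution explicitly. Our aim is to prove the whole statement by a short and
elementary argument.

Three mechanisms act on the membrane potential of a neuron. Through
\emph{chemical synapses}, a neuron which spikes raises the potentials of the others
by small amounts, while its own potential returns to $0$. \emph{Electrical synapses}
pull each potential towards a local average. \emph{Leak currents} pull it towards $0$.
Spikes occur at a rate which depends on the potential and may be unbounded, and
the strength of each synapse depends on the positions of the two neurons.

The model without spatial structure is due to De Masi, Galves, L\"ocherbach and
Presutti \cite{DGLP}, whose method is extended in \cite{DOR}. There one proves
tightness, couples the network with a process discretized in time, space and
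potential, finds the limit of that process, and removes four discretization
parameters. A shorter route, and the simplest we know of in the literature, is
Sznitman's coupling \cite{Sz}. Fournier and L\"ocherbach \cite{FL} carried it out for
the model of \cite{DGLP}; see also \cite{ADF} for general simultaneous jumps and
\cite{CDLO} for spatially extended Hawkes processes. To reach the theorem of
\cite{DOR} along this route, one has to construct and bound a nonlinear jump process
at each position, couple the network with independent copies of these processes,
prove a law of large numbers for the copies in path space, compute their laws, and
show that every weak solution of the PDE is such a law. More recently, Jabin, Schmutz
and Zhou \cite{JSZ} treated arbitrary dense networks, with bounded rates and no
electrical synapses. They use graph limits, a weak metric adapted to the limit kernel
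and a dual backward equation.

Our strategy is the following. We take the explicit formula as the definition of the
limit $\rho$, so that existence reduces to a Picard iteration on two scalar fields.
Let $\mu$ be the empirical distribution and $\sigma=\mu-\rho$. Given a Lipschitz
function $\phi$, we transport it backwards from time $t$ along the characteristics of
$\rho$, which are explicit affine maps, and call the result $f_s$. After a slight
smoothing of $\phi$, Dynkin's formula gives
\[
\sigma_t(\phi)=\int_0^t\Big[\sigma_s(Jf_s)
+\ep^2\sum_i\sigma_s(g_i)\,\partial_uf_s(U_i(s),i)\Big]ds+\text{small terms}.
\]
Here $J$ describes the reset and $\mu_s(g_i)$ is the input received by neuron $i$.
The input depends on the receiving neuron only through its position, which does not
move. So on the right-hand side $\sigma_s$ is evaluated only on \emph{deterministic}
Lipschitz functions, and $\sup_\phi\E|\sigma_t(\phi)|$ satisfies a closed Gronwall
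inequality. With a second weak solution in place of $\mu$, the same computation proves
uniqueness. These two steps replace the whole list above.

The ingredients have precedents. Estimates on empirical measures in a dual Lipschitz
norm go back to Dobrushin \cite{Do}, and the martingale approach to Oelschl\"ager
\cite{Oe}. Backward test functions are used in \cite{BC} and, for neurons, in
\cite{JSZ}. Keeping the supremum over test functions outside the expectation is a
familiar device in weak error estimates. The Picard iteration is close to the Volterra
equation method of Cormier, Tanr\'e and Veltz \cite{CTV}, and the bound on the
potentials adapts an argument of \cite{DGLP,FL}. Our contribution is the reduction of
the theorem to these few steps. We use no result from the papers just cited.

Section \ref{sec:model} contains the model and the statements. In Section
\ref{sec:bound} we bound the potentials. In Section \ref{sec:pde} we solve the limit
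equation with truncated coefficients, and in Section \ref{sec:comp} we compare its
solution with the network. Section \ref{sec:end} removes the truncation and completes
the proof.

\section{The Model and the Main Results}
\label{sec:model}

Let $Q=[0,1)^2$. For $\ep^{-1}\in\mathbb N$, the neurons are the $\ep^{-2}$ points of
$\Lambda_\ep=\ep\mathbb Z^2\cap Q$. Their potentials
$U(t)=(U_i(t))_{i\in\Lambda_\ep}\in\R_+^{\Lambda_\ep}$ form a Markov process with
generator
\begin{equation}
\label{gen}
\mathcal LF(u)=\sum_j\varphi(u_j,j)\big[F(u+\Delta_j(u))-F(u)\big]
+\sum_i\Big(-\ka_iu_i+\la_i\ep^2\sum_jb(i,j)u_j\Big)\frac{\partial F}{\partial u_i}(u),
\end{equation}
where $\ka_r=\alpha+\la_r$, $(\Delta_j(u))_j=-u_j$ and $(\Delta_j(u))_i=\ep^2a(j,i)$
for $i\neq j$.

\begin{ass}
\label{ass:1}
We have $\alpha\ge0$. The functions $\la:Q\to\R_+$ and $a,b:Q\times Q\to\R_+$ are
Lipschitz, and $a(r,r)=0$. The rate $\varphi:\R_+\times Q\to\R_+$ is Lipschitz on
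$[0,K]\times Q$ for every $K$, and $\varphi(u,r)>0$ for $u>0$.
\end{ass}

\begin{ass}
\label{ass:2}
The $U_i(0)$ are independent, with laws $\psi_0(u,i)du$. The function $\psi_0$ is
continuous on $\R_+\times Q$, and each $\psi_0(\cdot,r)$ is a probability density
vanishing outside $[0,R_0]$.
\end{ass}

These assumptions include those of \cite{DOR}. There $\psi_0$ is smooth, $b$ is
normalized, and $\varphi$ is increasing and $C^1$. The regularity of $\varphi$ is
understood uniformly in $r$, as the reduction to a bounded Lipschitz rate in
\cite{DOR} requires.

\begin{thm}
\label{thm:1}
Under Assumptions \ref{ass:1} and \ref{ass:2} the process does not explode. For every
$T>0$ there are constants $K_T\ge R_0$ and $C$, independent of $\ep$, such that the
event
\[
\Omega_\ep=\{U_i(t)\le K_T\ \text{for all } i\in\Lambda_\ep,\ t\le T\}
\]
has probability at least $1-C\ep^2$.
\end{thm}

We now describe the limit of the empirical distribution
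$\mu_t=\mu^{(\ep)}_t=\ep^2\sum_i\delta_{(U_i(t),i)}$. It is the equation
\begin{equation}
\label{PDE}
\begin{gathered}
\partial_t\rho_t(u,r)+\partial_u\big[(h_t(r)-\ka_ru)\rho_t(u,r)\big]
=-\varphi(u,r)\rho_t(u,r),\\
\rho_0=\psi_0,\qquad \rho_t(0,r)=q_t(r)/h_t(r)\quad(t>0).
\end{gathered}
\end{equation}
The firing rate $q$ and the input $h$ are
\begin{equation}
\label{hq}
q_t(r)=\int_0^\infty\varphi(u,r)\rho_t(u,r)du,\qquad
h_t(r)=\int_Q\int_0^\infty g_r(u,r')\rho_t(u,r')\,du\,dr',
\end{equation}
where
\[
g_r(u,r')=\la_rb(r,r')u+a(r',r)\varphi(u,r').
\]
In the notation of \cite{DOR}, $h_t(r)=\la_r\bar u_t(r)+p_t(r)$.

It is convenient to allow measures $\rho^r_t(du)$ in place of $\rho_t(u,r)du$. We write
$\rho_t^r(\phi)$ for the integral of $\phi(\cdot,r)$ and
$\rho_t(\phi)=\int_Q\rho_t^r(\phi)dr$. Thus $q_t(r)=\rho^r_t(\varphi)$ and
$h_t(r)=\rho_t(g_r)$. We also put
\[
J\phi(u,r)=\varphi(u,r)\,[\phi(0,r)-\phi(u,r)].
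\]

\begin{defi}
\label{def:weak}
A \emph{weak solution} of \eqref{PDE} is a family of signed measures $\rho^r_t$ on
$\R_+$, measurable in $(t,r)$, whose supports and total variations are bounded on each
set $[0,T]\times Q$, such that $\rho^r_0=\psi_0(u,r)du$ and, for all $t$, $r$ and all
smooth $\phi(u)$,
\begin{equation}
\label{weak}
\rho^r_t(\phi)=\rho^r_0(\phi)
+\int_0^t\rho^r_s\big((h_s(r)-\ka_ru)\phi'+J\phi\big)ds .
\end{equation}
\end{defi}

This is the weak equation of \cite{DOR}, with its boundary term $\phi(0)q_t(r)$
included in $J$, integrated in time. Uniqueness is proved in \cite{DOR} among
probability measures with uniformly bounded support, a class contained in ours; see
also Remark \ref{rem:class}. The characteristics of \eqref{PDE} are
\begin{equation}
\label{flow}
T_{s,t}(u,r)=e^{-\ka_r(t-s)}u+\int_s^te^{-\ka_r(t-v)}h_v(r)\,dv ,
\end{equation}
and $T_{s,t}^{-1}$ denotes the inverse in the variable $u$. We call a position $r$
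\emph{connected} if $\la_rb(r,r')+a(r',r)>0$ for some $r'$.

For $\phi$ on $\R_+\times Q$ let $\|\phi\|=\sup|\phi|+{\rm Lip}(\phi)$, and let
$\dBL(\nu,\nu')=\sup_{\|\phi\|\le1}|\nu(\phi)-\nu'(\phi)|$. The Schwartz space of $\R^3$
is denoted by $\cS$. If $r_\ep\in\Lambda_\ep$ is the lower left corner of the mesh cell
containing $r$, we set
\[
\eta_\ep=\ep+\int_Q\int_0^{R_0}|\psi_0(u,r_\ep)-\psi_0(u,r)|\,du\,dr .
\]
Then $\eta_\ep\to0$ by dominated convergence, and $\eta_\ep=O(\ep)$ if $\psi_0$ is
Lipschitz.

\begin{thm}
\label{thm:2}
Grant Assumptions \ref{ass:1} and \ref{ass:2}, and let $T>0$.
\begin{enumerate}
\item Equation \eqref{PDE} has exactly one weak solution $\rho$. For $t\le T$, each
$\rho^r_t$ is a probability measure on $[0,K_T]$. The map $t\mapsto\rho^r_t(\phi)$ is
$C^1$ for smooth $\phi$.

\item As $\ep\to0$, $\E\sup_{t\le T}\dBL(\mu_t,\rho_t)\to0$, and the law of
$(\mu_t)_{t\le T}$ converges weakly in $D([0,T],\cS')$ to the point mass at
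$(\rho_t)_{t\le T}$. Moreover, for every $\phi\in\cS$,
\begin{equation}
\label{rate}
\E\sup_{t\le T}|\mu_t(\phi)-\rho_t(\phi)|\le C_{T,\phi}\,\eta_\ep .
\end{equation}

\item If $r$ is connected, then $h_t(r)>0$ and $\rho^r_t$ has a density. For
$u\ge T_{0,t}(0,r)$ it is
\begin{equation}
\label{sol1}
\rho_t(u,r)=\psi_0\big(T_{0,t}^{-1}(u,r),r\big)
\exp\Big\{-\int_0^t\big[\varphi(T_{s,t}^{-1}(u,r),r)-\ka_r\big]ds\Big\},
\end{equation}
and for $u=T_{s,t}(0,r)$ with $0<s\le t$ it is
\begin{equation}
\label{sol2}
\rho_t(u,r)=\frac{q_s(r)}{h_s(r)}
\exp\Big\{-\int_s^t\big[\varphi(T_{s,v}(0,r),r)-\ka_r\big]dv\Big\}.
\end{equation}
In particular $\rho_t(0,r)=q_t(r)/h_t(r)$ for $t>0$.
\end{enumerate}
\end{thm}

\begin{obs}
Connectedness is implicit in \cite{DOR}, whose formulas divide by $h_t(r)$. Under the
normalization of $b$ made there, it holds whenever $\la_r>0$. It cannot be dropped from
(iii): if $r$ is not connected, then $h_t(r)\equiv0$ and the neurons which have spiked
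form an atom at $0$. Parts (i) and (ii) hold in any case.
\end{obs}

Throughout, $C$ is a constant which does not depend on $\ep$ and may change from line
to line.

\section{A Bound on the Membrane Potentials}
\label{sec:bound}

The point is that a spike from a high potential removes more potential from the network
than it distributes, while spikes from low potentials have bounded rate.

\begin{proof}[Proof of Theorem \ref{thm:1}]
The process is constructed spike by spike, up to a possible accumulation time of spikes.
Let $A=1+\sup a$ and $\beta=\sup_{r,r'}\la_rb(r,r')$, and let $\gamma$ be the supremum
of $\varphi$ on $[0,2A]\times Q$. Let $N(t)$ count the spikes in $[0,t]$, and let
$N_0(t)$ count those emitted from a potential at most $2A$. The latter occur at total
rate at most $\gamma\ep^{-2}$, so $N_0(T)$ is stochastically dominated by a Poisson
variable of mean $\gamma T\ep^{-2}$. Put
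\[
W(t)=\ep^2\sum_iU_i(t)+A\ep^2N(t).
\]
Between spikes, $W'\le\beta W$. A spike from potential $u$ changes $W$ by at most
$\ep^2(2A-u)$, which is negative for $u>2A$. Hence
\[
W(t)\le e^{\beta t}\big(R_0+2A\ep^2N_0(t)\big).
\]
In particular $N$ is finite on bounded intervals, and there is no explosion. Each $U_i$
grows at speed at most $\beta W$ between spikes and by at most $A\ep^2$ at each spike.
Therefore, for $t\le T$,
\[
U_i(t)\le R_0+(1+\beta T)e^{\beta T}\big(R_0+2A\ep^2N_0(T)\big).
\]
By Chebyshev's inequality, $\ep^2N_0(T)\le\gamma T+1$ with probability at least
$1-\gamma T\ep^2$.
\end{proof}

\section{The Limit Equation with Truncated Coefficients}
\label{sec:pde}

Fix $T,K>0$. In this section and the next we replace $\varphi(u,r)$ and $g_r(u,r')$ by
$\varphi(u\wedge K,r)$ and $g_r(u\wedge K,r')$, also in $J$, and keep the same notation.
We call \eqref{weak} on $[0,T]$ with these coefficients the \emph{truncated equation}.
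Now $\varphi^*=\sup\varphi$ is finite and
\begin{equation}
\label{lip}
\|\varphi\|+\|g_r\|\le C,\qquad \sup|g_r-g_{r'}|\le C|r-r'|,\qquad
\|J\phi\|\le C\|\phi\| .
\end{equation}

Given nonnegative bounded continuous functions $h,q$ on $[0,T]\times Q$, define
$T_{s,t}$ by \eqref{flow} and put
\[
G_{s,t}\phi(u,r)=\phi(T_{s,t}(u,r),r)\,
\exp\Big\{-\int_s^t\varphi(T_{s,v}(u,r),r)\,dv\Big\},
\]
\begin{equation}
\label{formula}
\rho^r_t(\phi)=\int_0^{R_0}G_{0,t}\phi(u,r)\,\psi_0(u,r)\,du
+\int_0^tG_{s,t}\phi(0,r)\,q_s(r)\,ds .
\end{equation}
The first term accounts for the neurons which have not spiked, the second for those
whose last spike was at time $s$. The measures $\rho^r_t$ are nonnegative and carried by
$[0,R_0+T\sup h]$. For bounded continuous $\phi$, the function
$(t,r)\mapsto\rho^r_t(\phi)$ is continuous.

\begin{prop}
\label{prop:exist}
There is a pair $(h,q)$ for which \eqref{formula} solves the truncated equation, with
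$h_t(r)=\rho_t(g_r)$ and $q_t(r)=\rho^r_t(\varphi)$. The $\rho^r_t$ are probability
measures, and $|h_t(r)-h_t(r')|\le C|r-r'|$.
\end{prop}

\begin{proof}
The pairs $(h,q)$ as above with $q_t(r)\le\varphi^*e^{\varphi^*t}$ form a complete
space for the uniform distance. For such a pair, $\rho^r_t$ has mass at most
$e^{\varphi^*t}$. Hence
\[
\Gamma(h,q)_t(r)=\big(\rho_t(g_r),\rho^r_t(\varphi)\big)
\]
maps this space into itself. Take two pairs and let
$\theta(t)=\sup_r(|h_t(r)-\tilde h_t(r)|+|q_t(r)-\tilde q_t(r)|)$. Up to time $t$ their
characteristics differ by at most $\int_0^t\theta$, so \eqref{formula} gives
\[
|\rho^r_t(\phi)-\tilde\rho^r_t(\phi)|\le C\|\phi\|\int_0^t\theta(s)ds .
\]
By \eqref{lip} and iteration, $\Gamma^n$ has Lipschitz constant at most $(CT)^n/n!$. So
$\Gamma$ has a fixed point. Differentiating \eqref{formula} we find, for smooth
$\phi(u)$,
\[
\frac d{dt}\rho^r_t(\phi)
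=\rho^r_t\big((h_t(r)-\ka_ru)\phi'-\varphi\phi\big)+q_t(r)\phi(0).
\]
The right-hand side is continuous in $t$, and at the fixed point this identity is
\eqref{weak}. The choice $\phi=1$ shows that the mass is $1$. The bound on $h$ follows
from \eqref{lip}.
\end{proof}

From now on $\rho$, $h$ and $T_{s,t}$ refer to this solution. The derivative along its
characteristics is
\[
\cD f_s=\partial_sf_s+(h_s(r)-\ka_ru)\,\partial_uf_s .
\]
By \eqref{flow}, if $\phi$ is $C^1$ in $u$, then
\begin{equation}
\label{test}
f_s(u,r)=\phi(T_{s,t}(u,r),r),\quad s\le t,\qquad\text{satisfies}\qquad
\cD f_s=0,\quad f_t=\phi .
\end{equation}

Let $\tilde\rho$ be any weak solution of the truncated equation, with input $\tilde h$.
For each $r$ and each $f_s(u)$ of class $C^1$ in $(s,u)$,
\begin{equation}
\label{key}
\tilde\rho^r_t(f_t)=\rho^r_0(f_0)+\int_0^t\tilde\rho^r_s
\Big(\cD f_s+Jf_s+(\tilde h_s(r)-h_s(r))\,\partial_uf_s\Big)ds .
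\end{equation}
Indeed, for $f_s(u)=s^nu^m$ this follows from \eqref{weak} and the product rule. The
general case follows because the supports are bounded and polynomials are dense in $C^1$
of a compact rectangle.

\begin{prop}
\label{prop:uniq}
The truncated equation has no weak solution other than $\rho$.
\end{prop}

\begin{proof}
Let $\theta(t)$ be the supremum of $|(\tilde\rho^r_s-\rho^r_s)(\phi)|$ over $s\le t$,
$r\in Q$ and functions $\phi(u)$ with $\|\phi\|\le1$. It is finite, and by mollification
we may restrict the supremum to $\phi\in C^1$. Fix $r$ and take $f$ as in \eqref{test},
so that $\|f_s(\cdot,r)\|\le1$. Subtracting \eqref{key} for $\rho$ from \eqref{key} for
$\tilde\rho$ gives
\[
(\tilde\rho^r_t-\rho^r_t)(\phi)=\int_0^t\Big[(\tilde\rho^r_s-\rho^r_s)(Jf_s)
+(\tilde\rho_s-\rho_s)(g_r)\;\tilde\rho^r_s(\partial_uf_s)\Big]ds .
\]
By \eqref{lip}, $\theta(t)\le C\int_0^t\theta(s)ds$. Hence $\theta=0$.
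\end{proof}

\section{Comparison Along the Characteristics}
\label{sec:comp}

We now repeat the last computation with the network in place of $\tilde\rho$. Take
$K=K_T$, so that the network does not feel the truncation on $\Omega_\ep$. Write
$\E_*X=\E[X\mathbf 1_{\Omega_\ep}]$ and
\[
\sigma_t=\mu_t-\rho_t,\qquad
e(t)=\sup_{s\le t}\ \sup_{\|\phi\|\le1}\E_*|\sigma_s(\phi)|\le2 .
\]
Fix $L\ge K+\sup a$ such that all the $\rho^r_t$ are carried by $[0,L]$, and let
$\|\phi\|_L$ be the norm of the restriction of $\phi$ to $[0,L]\times Q$. Replacing
$\phi(u,r)$ by $\phi(u\wedge L,r)$, we see that every deterministic $\phi$ satisfies
\begin{equation}
\label{close}
\E_*|\sigma_s(\phi)|\le\|\phi\|_L\,e(s).
\end{equation}

\begin{lema}
\label{lem}
Let $t\le T$ and let $f_s(u,r)$, $s\le t$, be deterministic and $C^1$ in $(s,u)$.
Suppose that $\|f_s\|_L\le1$ and that, for $u\le L$, the function $\cD f$ is bounded and
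$\partial_uf_s$ is $(2/\ep)$-Lipschitz in $u$. Then, with $C$ independent of $f$,
\[
\E_*\sup_{v\le t}\Big|\sigma_v(f_v)-\int_0^v\sigma_s(\cD f_s)ds\Big|
\le C\eta_\ep+C\int_0^te(s)ds .
\]
\end{lema}

\begin{proof}
Stop the process at the first time $\tau$ at which a potential exceeds $K$. Before $\tau$
the total spiking rate is at most $\varphi^*\ep^{-2}$. A spike of $j$ changes
$\mu_s(f_s)$ by
\begin{align*}
\delta_j&=\ep^2\big[f_s(0,j)-f_s(U_j,j)\big]
+\ep^2\sum_i\big[f_s(U_i+\ep^2a(j,i),i)-f_s(U_i,i)\big]\\
&=\ep^2\big[f_s(0,j)-f_s(U_j,j)\big]
+\ep^4\sum_ia(j,i)\,\partial_uf_s(U_i,i)+O(\ep^3),
\end{align*}
by Taylor's formula, with a deterministic bound on the remainder. In particular
$|\delta_j|\le C\ep^2$.

Dynkin's formula \cite{Da} states that $\mu_v(f_v)-\mu_0(f_0)$ is the integral of
$(\partial_s+\mathcal L)\mu_s(f_s)$ plus a martingale $M_v$, whose predictable quadratic
variation is $\int_0^v\sum_j\varphi(U_j,j)\delta_j^2\,ds$. Up to time $t\wedge\tau$ the
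latter is at most $C\ep^2$, so Doob's inequality gives
$\E\sup_{v\le t\wedge\tau}|M_v|\le C\ep$.

To compute $\mathcal L$, multiply $\delta_j$ by $\varphi(U_j,j)$, sum over $j$ and add the
drift in \eqref{gen}. The first terms of the $\delta_j$ give $\mu_s(Jf_s)$. The second
terms and the drift give neuron $i$ the velocity $\mu_s(g_i)-\ka_iU_i$, and
$\mu_s(g_i)=h_s(i)+\sigma_s(g_i)$. The remainders add up to $O(\ep)$. Thus
\[
(\partial_s+\mathcal L)\mu_s(f_s)=\mu_s(\cD f_s+Jf_s)
+\ep^2\sum_i\sigma_s(g_i)\,\partial_uf_s(U_i,i)+O(\ep).
\]
Now subtract \eqref{key} for $\rho$, integrated over $r$. On $\Omega_\ep$ we have
$\tau\ge T$, and we obtain, for $v\le t$,
\begin{multline}
\label{main}
\sigma_v(f_v)-\int_0^v\sigma_s(\cD f_s)ds=\sigma_0(f_0)+M_v+O(\ep)\\
+\int_0^v\Big[\sigma_s(Jf_s)
+\ep^2\sum_i\sigma_s(g_i)\,\partial_uf_s(U_i(s),i)\Big]ds .
\end{multline}
Since $|\partial_uf_s|\le1$, \eqref{lip} and \eqref{close} bound the $\E_*$-mean of the
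absolute value of the bracket by $Ce(s)$.

Finally, $\mu_0(f_0)$ has variance at most $\ep^2$ by independence. Its mean is
$\int_Q\int f_0(u,r_\ep)\psi_0(u,r_\ep)\,du\,dr$, which is within $C\eta_\ep$ of
$\rho_0(f_0)$. Hence $\E|\sigma_0(f_0)|\le C\eta_\ep$.
\end{proof}

\begin{prop}
\label{prop:conv}
We have $e(T)\le C\eta_\ep$, and
$\E_*\sup_{t\le T}|\sigma_t(\phi)|\le C_\phi\,\eta_\ep$ for every $\phi\in\cS$.
\end{prop}

\begin{proof}
Let $\|\phi\|\le1$ and $\phi_\ep(u,r)=\ep^{-1}\int_0^\ep\phi(u+x,r)dx$. Then
$\|\phi_\ep\|\le1$, $|\phi_\ep-\phi|\le\ep$, and $\partial_u\phi_\ep$ is
$(2/\ep)$-Lipschitz in $u$. The map $T_{s,t}$ is affine in $u$ with slope at most $1$. It
is $C$-Lipschitz on $[0,L]\times Q$, because $\ka$ and $h$ are Lipschitz in $r$. So Lemma
\ref{lem} applies to $f_s(u,r)=\phi_\ep(T_{s,t}(u,r),r)$, divided by a constant. By
\eqref{test},
\[
\E_*|\sigma_t(\phi)|\le2\ep+\E_*|\sigma_t(\phi_\ep)|\le C\eta_\ep+C\int_0^te(s)ds .
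\]
Taking suprema and applying Gronwall's lemma gives $e(T)\le C\eta_\ep$.

For $\phi\in\cS$, apply Lemma \ref{lem} to $f_s=\phi$, divided by a constant. Here
$\cD f_s=(h_s(r)-\ka_ru)\partial_u\phi$ satisfies $\|\cD f_s\|_L\le C_\phi$, so
\eqref{close} gives the second bound.
\end{proof}

\section{Hydrodynamic Limit for General Firing Rates}
\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:2}]
(i) Let $\rho$ be the solution truncated at $K=K_T$, and let $\phi=(u-K)^+\wedge1$. On
$\Omega_\ep$ we have $\mu_t(\phi)=0$. Hence
$\rho_t(\phi)\,\PP(\Omega_\ep)\le2e(T)\to0$, and Theorem \ref{thm:1} gives
$\rho_t(\phi)=0$. Since $\rho^r_t(\phi)$ is nonnegative and continuous in $r$, it vanishes
for every $r$. Thus $\rho^r_t$ is carried by $[0,K]$, and $\rho$ solves the original
equation on $[0,T]$.

Any two weak solutions of the original equation on $[0,T]$ solve the truncated one for a
large enough truncation level. They coincide by Proposition \ref{prop:uniq}. In particular
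the solutions obtained for different $T$ are consistent. The other claims in (i) were
proved with Proposition \ref{prop:exist}.

\smallskip
(ii) Proposition \ref{prop:conv} and Theorem \ref{thm:1} give \eqref{rate}. Let
$\delta>0$. By the theorems of Arzel\`a--Ascoli and Weierstrass, there are
$\phi_1,\dots,\phi_n\in\cS$ such that every $\phi$ with $\|\phi\|\le1$ is uniformly within
$\delta$ of one of them on $[0,K]\times Q$. Therefore
\[
\E\sup_{t\le T}\dBL(\mu_t,\rho_t)\le2\PP(\Omega_\ep^c)+2\delta
+\sum_{k=1}^n\E_*\sup_{t\le T}|\sigma_t(\phi_k)| .
\]
We let $\ep\to0$ and then $\delta\to0$.

The topology of $D([0,T],\cS')$ is generated by the Skorohod distances associated with
the seminorms $\sup_{\phi\in B}|\omega(\phi)|$, for $B\subset\cS$ bounded \cite{Mi}. Each
such $B$ is bounded for $\|\cdot\|$, so each of these distances between $\mu$ and $\rho$
is at most $C_B\sup_{t\le T}\dBL(\mu_t,\rho_t)$. Hence every neighbourhood of $\rho$
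contains $\mu$ with probability tending to $1$, which is the weak convergence claimed.

\smallskip
(iii) Since $\rho^r_t$ is carried by $[0,K]$, the first term of \eqref{formula} shows that
$T_{0,t}(u,r)\le K$ whenever $\psi_0(u,r)>0$ and $t\le T$. Also
$T_{s,t}(0,r)\le T_{0,t}(u,r)$. So the characteristics in \eqref{formula} stay in $[0,K]$,
and that formula holds with the original rate $\varphi$.

Its first term also shows that $\rho^{r'}_t((0,\infty))>0$ for all $r'$. If $r$ is
connected, then $g_r(\cdot,r')>0$ on $(0,\infty)$ for a set of $r'$ of positive measure.
Hence $h_t(r)>0$.

It remains to change variables in \eqref{formula}. In the first term, the map
$u\mapsto T_{0,t}(u,r)$ sends $\R_+$ onto $[T_{0,t}(0,r),\infty)$ with derivative
$e^{-\ka_rt}$, and $T_{0,s}=T_{s,t}^{-1}\circ T_{0,t}$. This gives \eqref{sol1}. In the
second term, the map $s\mapsto T_{s,t}(0,r)$ sends $(0,t]$ onto $[0,T_{0,t}(0,r))$ with
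derivative $-e^{-\ka_r(t-s)}h_s(r)<0$. This gives \eqref{sol2}, and $s=t$ gives the
boundary value.
\end{proof}

We end with two remarks which the proof does not use.

\begin{obs}
\label{rem:class}
For nonnegative solutions whose input $h$ is bounded by some $H$ on $[0,T]\times Q$, the
bounds in Definition \ref{def:weak} are automatic. Fix $r$. The choice $\phi=1$ gives mass
$1$. The supports of $\rho^r_t$, $t\le T$, are bounded, for otherwise some smooth
$\phi\ge0$ would make the continuous function $t\mapsto\rho^r_t(\phi)$ unbounded on
$[0,T]$. So time-dependent test functions are allowed, as in \eqref{key}. Take
$f_s(u)=\chi(u-Hs)$, with $\chi$ smooth, nondecreasing and vanishing exactly on
$(-\infty,R_0]$. Then $\cD f_s+Jf_s\le0$, so $\rho^r_t$ is carried by $[0,R_0+Ht]$.
\end{obs}

\begin{obs}
In \cite{DOR} the electrical synapses are first written as
$-\ep^2\sum_jb(i,j)(u_i-u_j)$, before the form \eqref{gen} is adopted. The proof covers
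that version too. One replaces $\la_rb(r,r')$ by $b(r,r')$ and takes
$\ka_r=\alpha+\int_Qb(r,r')dr'$. The error in this Riemann sum joins the term $O(\ep)$ in
\eqref{main}.
\end{obs}

\end{document}
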